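# Plane waves in pockets: a short proof that the ball maximises the lowest exterior Robin eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of both main theorems of Krejčiřík and Lotoreichik on the lowest Robin eigenvalue outside a compact set. In the plane we use a new trial function: a function of the distance outside the convex hull, continued by an exponential plane wave into each pocket of the hull. No estimate for parallel curves of non-convex sets is needed. In higher dimensions we avoid the Alexandrov–Fenchel inequality and remove the convexity hypothesis.

## 1. Introduction

For a nonempty bounded Lipschitz open set $\Omega\subset\mathbb R^d$ and $\alpha<0$, put $\Omega^{\rm ext}=\mathbb R^d\setminus\overline\Omega$ and

$$
\lambda_1^\alpha(\Omega^{\rm ext})=\inf_{0\ne u\in W^{1,2}(\Omega^{\rm ext})}
\frac{\int_{\Omega^{\rm ext}}|\nabla u|^2+\alpha\int_{\partial\Omega}|u|^2}{\int_{\Omega^{\rm ext}}|u|^2}.
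$$

Real functions suffice in the infimum. If $\partial\Omega$ is $C^2$, let $\kappa_1,\dots,\kappa_{d-1}$ be its principal curvatures, taken positive on balls. Let $M$ be their arithmetic mean and $M_+=\max(M,0)$.

**Theorem.** *Let $R>0$, and assume one of the following.*

**(a)** *$d=2$, the set $\Omega$ has $N$ components, all simply connected, and $|\partial\Omega|/N\ge 2\pi R$.*

**(b)** *$d\ge3$, the boundary $\partial\Omega$ is $C^2$, and $\frac1{|\partial\Omega|}\int_{\partial\Omega}M_+^{d-1}\le R^{-(d-1)}$.*

*Then for every $\alpha<0$,*

$$
\lambda_1^\alpha(\Omega^{\rm ext})\le\lambda_1^\alpha(B_R^{\rm ext}).\tag{1}
$$

The ball $B_R$ satisfies the constraint with equality, so it is a maximiser. The Theorem therefore contains the two main results of [KL2], Theorems 3 and 5 in the arXiv numbering. Their corollaries also follow at once.

- A simply connected planar domain of area $\pi R^2$ has perimeter at least $2\pi R$. So the disk is a maximiser among such domains at fixed area as well as at fixed perimeter.
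- Under (b), the critical coupling $\alpha_*(\Omega^{\rm ext})=\sup\{\alpha<0:\lambda_1^\alpha(\Omega^{\rm ext})<0\}$ is at least $\alpha_*(B_R^{\rm ext})$.

### Previous results

Krejčiřík and Lotoreichik proved (1) for smooth convex planar sets in [KL1]. In [KL2] they proved (a) for smooth sets and (b) for smooth convex sets, with equality in the constraints. Following Payne and Weinberger [PW], they use functions of the distance to $\Omega$.

The difficulty in their proof of (a) is carried by the inequality

$$
\operatorname{length}\{x:\operatorname{dist}(x,\Omega)=t\}\le|\partial\Omega|+2\pi Nt\quad\text{for a.e. }t>0.\tag{2}
$$

For non-convex sets these level curves develop singularities and change topology. Inequality (2) and the accompanying regularity statements are imported from Sz.-Nagy [N] and Savo [S]. Their proof of (b) compares Steiner polynomials coefficient by coefficient, using the Maclaurin, Jensen and Alexandrov–Fenchel inequalities. Both proofs use the existence and radial symmetry of the ground state outside a ball.

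These are the simplest earlier proofs I know. The extension of the planar result to the $p$-Laplacian [BGS, Theorem 3.15] follows the same argument, and the recent account in [KL3, §1] still states (b) for convex sets.

### What is new

- The proof of (a) uses a different trial function. It needs neither (2) nor any substitute for it, and it works for Lipschitz boundaries.
- The proof of (b) is one pointwise estimate followed by Minkowski's inequality. It needs no convexity.
- Neither proof uses eigenfunctions, Bessel functions, spectral theory, or any result of [KL1, KL2].

Several ingredients have precedents. Combining an exponential with the divergence theorem is the standard way to show $\lambda_1^\alpha\le-\alpha^2$ on bounded domains [GS, DK]. Trading the energy between a set and a hull against the boundary term was suggested by Zhao's treatment of the interior problem [Z], which restricts a trial function from the outward minimising hull. The Jacobian bound in Section 4 is that of Heintze and Karcher [HK].

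Besides basic properties of Lipschitz and Sobolev functions and the area formula [EG], we use three textbook facts.

- **Steiner's formula** [Sch, Ch. 4]. For a planar convex body $K$, the set $\{0<\operatorname{dist}(\cdot,K)\le t\}$ has area $|\partial K|\,t+\pi t^2$.
- **Green's theorem** [A, Ch. 10]. If $U$ is the inside of a rectifiable Jordan curve with outer normal $\nu$, and $f\in C^1(\mathbb R^2)$, then $\int_U\partial_yf=\int_{\partial U}f\nu_y$.
- **The theta-curve lemma** [Mu, §64]. Three planar arcs with the same two endpoints, and otherwise disjoint, divide the plane into three regions. Their boundaries are the three unions of two of the arcs.

## 2. A profile from the ball

We have $\lambda_1^\alpha(\Omega^{\rm ext})\le0$, as one sees by testing with widely dilated bump functions supported away from $\Omega$. So if (1) fails, there is $k>0$ with

$$
\lambda_1^\alpha(B_R^{\rm ext})<-k^2<\lambda_1^\alpha(\Omega^{\rm ext}).\tag{3}
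$$

Assume (3), and write

$$
E_G(u)=\int_G\big(|\nabla u|^2+k^2u^2\big).
$$

By the first inequality in (3) and density, some real $v\in C_c^\infty(\mathbb R^d)$ satisfies $E_{B_R^{\rm ext}}(v)+\alpha\int_{\partial B_R}v^2<0$. Write this in polar coordinates and discard the angular derivatives. Some ray must contribute a negative amount. That is, for some unit vector $\theta$, the function $\psi(t)=v((R+t)\theta)$ satisfies

$$
\int_0^\infty(\psi'^2+k^2\psi^2)\,(1+t/R)^{d-1}\,dt+\alpha\,\psi(0)^2<0.
$$

In particular $\psi(0)\neq0$, and we normalise to $\psi(0)=1$. With $g=\psi'^2+k^2\psi^2$, we have

$$
\beta:=\int_0^\infty g(t)\,(1+t/R)^{d-1}\,dt<-\alpha .
$$

In each of the cases (a) and (b) we shall construct a compactly supported Lipschitz function $u$ on $\overline{\Omega^{\rm ext}}$ such that

$$
u\ge1\ \text{ on }\partial\Omega,\qquad E_{\Omega^{\rm ext}}(u)\le\beta\int_{\partial\Omega}u^2.\tag{4}
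$$

Since $\beta<-\alpha$, the Rayleigh quotient of $u$ is then less than $-k^2$. This contradicts (3) and proves the Theorem.

## 3. The plane

Put

$$
a=\int_0^\infty g(t)\,dt,\qquad b=2\pi\int_0^\infty t\,g(t)\,dt .
$$

Then

$$
\beta=a+\frac b{2\pi R},\qquad a\ge\int_0^\infty(-2k\psi\psi')\,dt=k.\tag{5}
$$

Let $D$ be a component of $\Omega$. It is the inside of a Lipschitz Jordan curve. Let $K$ be the convex hull of $\overline D$. We use the familiar picture of $K\setminus\overline D$, which is verified at the end of this section.

> **Pockets.** The set $\partial K\setminus\partial D$ consists of at most countably many open segments $I$, the *lids*. Each lid, together with an open arc $\Gamma_I\subset\partial D$ having the same endpoints, bounds a Jordan domain $U_I$, its *pocket*. The sets $U_I\cup I$ partition $K\setminus\overline D$. The arcs $\Gamma_I$ are disjoint from each other and from $\partial K$.

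**Lemma.** *There is a compactly supported Lipschitz function $u$ on $\overline{D^{\rm ext}}$ with $u\ge1$ on $\partial D$ and*

$$
E_{D^{\rm ext}}(u)\le a\int_{\partial D}u^2+b .
$$

*Proof.* For each lid $I$, take a Cartesian coordinate $y=y_I$ with $y=0$ on $I$ and $y\ge0$ on $K$. Define

$$
u=\begin{cases}\psi(\operatorname{dist}(\cdot,K))&\text{outside }K,\\[2pt] e^{ky_I}&\text{on }U_I\cup I.\end{cases}
$$

Both formulas give $1$ on the lids. Hence $u$ is locally Lipschitz in $D^{\rm ext}$, with bounded gradient and bounded support. As $\partial D$ is Lipschitz, $u$ extends to a Lipschitz function on the closure. We have $u\ge\psi(\operatorname{dist}(\cdot,K))$ everywhere, so $u\ge1$ on $\partial D$.

Outside $K$, the distance is $1$-Lipschitz, and Steiner's formula gives

$$
E_{\mathbb R^2\setminus K}(u)\le\int_0^\infty g(t)\,(|\partial K|+2\pi t)\,dt=a|\partial K|+b.\tag{6}
$$

In a pocket, $|\nabla u|^2+k^2u^2=k\,\partial_y(u^2)$. On its lid, $u=1$ and $\nu_y=-1$. Green's theorem therefore gives

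$$
0\le E_{U_I}(u)=k\int_{\partial U_I}u^2\nu_y\le k\Big(\int_{\Gamma_I}u^2-|I|\Big).
$$

The bracket is thus nonnegative, so by (5) we may replace the factor $k$ in front of it by $a$. Now sum over the pockets. The arcs $\Gamma_I$ are disjoint and miss $\partial D\cap\partial K$, where $u\ge1$. Hence

$$
\sum_IE_{U_I}(u)\le a\Big(\int_{\partial D}u^2-|\partial D\cap\partial K|-\sum_I|I|\Big)
=a\Big(\int_{\partial D}u^2-|\partial K|\Big).\tag{7}
$$

Adding (6) and (7) cancels the perimeter of the hull and proves the Lemma. ∎

**Proof of (4) in case (a).** Let $u_1,\dots,u_N$ be the functions given by the Lemma for the components $D_1,\dots,D_N$ of $\Omega$. Set $u=\max_ju_j$ on $\overline{\Omega^{\rm ext}}$. On $\partial D_j$ we have $u\ge u_j\ge1$, so

$$
S:=\int_{\partial\Omega}u^2\ge\sum_j\int_{\partial D_j}u_j^2\ge|\partial\Omega|\ge2\pi RN .
$$

At almost every point, $(u,\nabla u)=(u_j,\nabla u_j)$ for some $j$. Therefore

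$$
E_{\Omega^{\rm ext}}(u)\le\sum_jE_{D_j^{\rm ext}}(u_j)\le aS+Nb\le\Big(a+\frac b{2\pi R}\Big)S=\beta S.\qquad∎
$$

**Verification of the description of pockets.** The extreme points of $K$ lie on $\partial D$. So each component $I$ of $\partial K\setminus\partial D$ is an open segment in $D^{\rm ext}$ with endpoints on $\partial D$. By the theta-curve lemma, $\partial D\cup I$ divides the plane into $D$, an unbounded region, and a Jordan domain $U_I$ bounded by $\overline I$ and an open arc $\Gamma_I\subset\partial D$.

Since $\partial U_I\subset K$, the domain $U_I$ lies in $W:=\operatorname{int}K\setminus\overline D$. Since $\partial U_I$ misses $W$, it is a component of $W$. Different lids give different components, because $I=\partial U_I\setminus\partial D$. There are no other components: as $D^{\rm ext}$ is connected, each component of $W$ has a boundary point on some lid $I$, and near that point $W$ is a half-disk contained in $U_I$.

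Finally, each $p\in\Gamma_I$ has a neighbourhood $V$, disjoint from $I$, such that $V\cap D^{\rm ext}$ is connected. This connected set meets $U_I$ but not $\partial U_I$, so it lies in $U_I$. Thus $V\subset\overline D\cup U_I\subset K$, and $p$ lies neither on $\partial K$ nor on the boundary of another pocket. ∎

## 4. Higher dimensions

**Proof of (4) in case (b).** Let $\rho=\operatorname{dist}(\cdot,\Omega)$ and $u=\psi(\rho)$, so that $u=1$ on $\partial\Omega$. Let $n$ be the outer unit normal of $\Omega$. Every exterior point has a nearest point on $\partial\Omega$. Hence the $C^1$ map $\Phi(s,t)=s+t\,n(s)$ sends

$$
A=\{(s,t)\in\partial\Omega\times(0,\infty):\rho(\Phi(s,t))=t\}
$$

onto $\Omega^{\rm ext}$.

For $(s,t)\in A$, the function $z\mapsto\frac12|z-\Phi(s,t)|^2$ on $\partial\Omega$ has a minimum at $s$. Its Hessian there has eigenvalues $1+t\kappa_j(s)$, so these numbers are nonnegative. By the arithmetic–geometric mean inequality, the Jacobian of $\Phi$ on $A$ satisfies

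$$
0\le\prod_{j=1}^{d-1}(1+t\kappa_j)\le(1+tM_+)^{d-1}.
$$

Minkowski's inequality in $L^{d-1}(\partial\Omega)$, with normalised surface measure, gives

$$
\|1+tM_+\|_{d-1}\le1+t\|M_+\|_{d-1}\le1+t/R .
$$

Since $g\ge0$ and $\Phi(A)=\Omega^{\rm ext}$, the area formula yields

$$
E_{\Omega^{\rm ext}}(u)\le\int_{\Omega^{\rm ext}}g(\rho)
\le\int_0^\infty g(t)\int_{\partial\Omega}(1+tM_+)^{d-1}\,d\sigma\,dt
\le\beta\,|\partial\Omega| .
$$

This is (4), and the Theorem is proved. ∎
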